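\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoreme}[theorem]{Th\'eor\`eme}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title[Non-approximability by majority]{Non-approximability by majority and Bernoulli percolation at $p_u$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orbit equivalence, strong ergodicity, non-approximability, Bernoulli percolation}

\begin{abstract}
This note gives a short, self-contained proof of the non-approximability theorem of Gaboriau and Tucker-Drob for actions of two commuting groups, in its effective form. A class of the sub-relation is chosen by majority along the orbits of one group, and ergodicity shows that the other group leaves this choice unchanged. Their theorem on percolation at $p_u$ is then deduced by an elementary argument.

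\vskip 0.5\baselineskip
\noindent R\'esum\'e. Nous donnons une preuve courte et autonome du th\'eor\`eme de non-approximabilit\'e de Gaboriau et Tucker-Drob, sous sa forme effective, ainsi que de sa cons\'equence pour la percolation au seuil $p_u$.
\end{abstract}

\maketitle

\selectlanguage{french}
\section{Version fran\c{c}aise abr\'eg\'ee}

Une relation d'\'equivalence mesur\'ee est \emph{non approximable} si, chaque fois qu'une suite croissante de sous-relations l'\'epuise, l'une d'elles lui est d\'ej\`a \'egale sur un bor\'elien de mesure non nulle. On doit \`a Gaboriau et Tucker-Drob \cite{GT} le crit\`ere suivant.

\begin{theoreme}\label{thmfr}
Soient $H$ et $K$ deux sous-groupes de type fini de $G$, qui commutent entre eux et engendrent $G$. Si une action de $G$ pr\'eservant une mesure de probabilit\'e est fortement ergodique sous $H$ et ergodique sous $K$, sa relation orbitale est non approximable.
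\end{theoreme}

Notre d\'emonstration tient en trois \'etapes. Soit $\cE$ une sous-relation qui relie la plupart des points \`a leurs images par les g\'en\'erateurs. Comme dans \cite{GT}, l'ergodicit\'e forte \'etend cette propri\'et\'e, uniform\'ement, \`a tous les \'el\'ements de $K$. Une moyenne le long des $K$-orbites fait alors appara\^itre une $\cE$-classe majoritaire $c(x)$. Enfin, pour chaque g\'en\'erateur $s$ de $H$, l'ensemble o\`u $c(sx)=c(x)$ est $K$-invariant et non n\'egligeable, donc de mesure pleine. Ainsi $c$ est $G$-invariante, et l'ensemble $\{x \mid x\in c(x)\}$ convient.

On retrouve ensuite l'absence d'unicit\'e en $p_u$ pour tout graphe de Cayley de $G$, lorsque $G$ est non moyennable et que $H$ et $K$ sont infinis.

\selectlanguage{english}
\section*{English version}

\section{Percolation at the uniqueness threshold}

In Bernoulli bond percolation on a Cayley graph $\cG$, the edges are kept independently with probability $p$, and the components of the resulting subgraph are called \emph{clusters}. The threshold $p_u(\cG)$ is the infimum of those $p$ for which there is almost surely exactly one infinite cluster. Uniqueness holds at every $p>p_u$ \cite{HP}, while the behavior at $p_u$ depends on the graph.

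Uniqueness holds at $p_u$ for groups with infinitely many ends, where $p_u=1$. It fails for infinite Kazhdan groups, by Lyons and Schramm \cite{LS}, and for non-amenable products of two infinite Cayley graphs, by Peres \cite{Pe}. Hutchcroft and Pan \cite{HuP} have more recently treated groups with an amenable $wq$-normal subgroup of exponential growth. The following result of \cite{GT} frees Peres's theorem from the product structure of the graph.

\begin{theorem}[Gaboriau--Tucker-Drob]\label{thmperc}
Suppose that two infinite, finitely generated, commuting subgroups $H$ and $K$ generate a non-amenable group $G$. On any Cayley graph $\cG$ of $G$, percolation with parameter $p_u(\cG)$ almost surely fails to have a unique infinite cluster.
\end{theorem}

Behind it lies a theorem on equivalence relations, which Section~\ref{secmain} proves in a simpler way. We return to percolation in Section~\ref{secperc}.

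\section{Non-approximable equivalence relations}\label{secmain}

Groups are countable, and they act by Borel probability measure preserving (\emph{p.m.p.}) maps on a standard probability space $(X,\mu)$. Freeness is not assumed. The orbit relation of $G$ is written $\cR_G$. An action of $H$ is \emph{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(A_n\triangle hA_n)\to 0$ for all $h\in H$.

\begin{definition}[\cite{GT}]
A p.m.p.\ equivalence relation $\cR$ is \emph{non-approximable} if, whenever $\cR$ is the union of an increasing sequence of Borel subequivalence relations $\cR_n$, we have $\cR_n\res B=\cR\res B$ for some $n$ and some Borel set $B$ of positive measure.
\end{definition}

The main theorem of \cite{GT}, in its effective form, reads as follows.

\begin{theorem}[Gaboriau--Tucker-Drob]\label{thmmain}
Let $H=\langle S\rangle$ and $K=\langle T\rangle$ be commuting subgroups which generate $G$. Let $G\curvearrowright(X,\mu)$ be a p.m.p.\ action that is strongly ergodic under $H$ and ergodic under $K$. To each $\epsilon>0$ there corresponds a $\delta>0$ with the following property. If $\cE\subseteq\cR_G$ is a Borel subequivalence relation whose sets $A_g=\{x\in X: gx\,\cE\,x\}$ satisfy
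\[
\textup{(i)}\ \ \mu(A_s)>1-\delta\ \ (s\in S),
\qquad\qquad
\textup{(ii)}\ \ \mu(A_t)>\epsilon\ \ (t\in T),
\]
then $\cE\res B=\cR_G\res B$ for some Borel set $B$ with $\mu(B)>1-\epsilon$.
\end{theorem}

The proof in \cite{GT} begins with Step~1 below, which we keep, and then has four further stages. A theorem of Ioana, Kechris and Tsankov \cite[Theorem~2.7]{IKT} extends the estimate of Step~1 to the full group of $\cR_K$. Another of their results \cite[Lemma~2.14]{IKT} turns this into a large set $B$ on which $\cR_K\subseteq\cE$. A second dichotomy for $\mu(A_g)$ is then established, this time on all of $G$. Finally it is used to show that the condition $B\cap g^{-1}B\subseteq A_g$ is stable under products.

We avoid all four stages by constructing an invariant \emph{function} $c$, whose values are $\cE$-classes, in place of the set $B$. The condition $c\circ g=c$ is automatically stable under products, so it only has to be checked on generators.

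The tools themselves have precedents. The Hilbert space of Step~2 and its vector of least norm appear, in other coordinates, in \cite[\S2]{IKT}; see \cite[\S2.2]{Ha} for the space of classes. Cutting such a vector at height $1/2$ is a familiar device in cocycle rigidity \cite{Io}. Step~3 is a form of the invariance argument that \cite{GT} uses for weakly normal sub-relations. No result from these papers is assumed.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We may suppose $\epsilon\le1$. Put $\eta=\epsilon/5$ and choose $0<\delta\le\eta$ so that, for Borel sets $A\subseteq X$,
\begin{equation}\label{gap}
\mu(A\triangle s^{-1}A)<2\delta\ \text{ for all } s\in S
\quad\Longrightarrow\quad \mu(A)\notin[\eta,1-\eta].
\end{equation}
If there were no such $\delta$, some sequence of sets with measures in $[\eta,1-\eta]$ would be asymptotically invariant under $S$, hence under $H$, against strong ergodicity. Let $\cE$ satisfy (i) and (ii), and write $[x]$ for the $\cE$-class of $x$.

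\smallskip
\emph{Step 1: $\mu(A_k)>1-\eta$ for every $k\in K$.}
Let $s\in S$. If $x$ and $kx$ both lie in $A_s$, then $[x]=[sx]$ and $[kx]=[ksx]$, so $x\in A_k$ if and only if $sx\in A_k$. Thus $\mu(A_k\triangle s^{-1}A_k)<2\delta$ by (i). By \eqref{gap}, $\mu(A_k)\ge\eta$ already forces $\mu(A_k)>1-\eta$. The claim therefore holds on $T$, by (ii). It passes to inverses because $A_{k^{-1}}=kA_k$. It passes to products because $A_{kl}$ contains $A_l\cap l^{-1}A_k$, which has measure greater than $1-2\eta\ge\eta$.

\smallskip
\emph{Step 2: the majority class.}
Let $Y$ be the set of pairs $(x,C)$, where $C$ is an $\cE$-class contained in the orbit $Gx$. Enumerate $G=\{g_0,g_1,\dots\}$ and code $(x,C)$ by $(x,n)$, with $n$ least such that $g_nx\in C$. This makes $Y$ a Borel subset of $X\times\mathbb N$, which we equip with the product of $\mu$ and counting measure. The Borel action $g(x,C)=(gx,C)$ preserves this measure, since it maps the fiber over $x$ bijectively onto the fiber over $gx$.

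For $k\in K$, let $u_k\in L^2(Y)$ be the indicator function of $\{(x,C):kx\in C\}$. Let $u$ be the unique element of least norm in the closed convex hull of the $u_k$. The group $K$ permutes the $u_k$, so it fixes $u$. Moreover
\begin{equation}\label{weights}
u\ge0,\qquad \sum_C u(x,C)\le1\ \text{ a.e.},\qquad \int_X u(x,[x])\,d\mu\ge1-\eta .
\end{equation}
Indeed, these conditions are convex and closed in $L^2(Y)$ (use Fatou's lemma for the second), and each $u_k$ satisfies them by Step~1.

By \eqref{weights}, for almost every $x$ at most one class $C$ has $u(x,C)>1/2$. Call it $c(x)$ when it exists. The partially defined function $c$ is $K$-invariant because $u$ is. Set
\[
B=\{x: c(x)=[x]\}.
\]
Outside $B$ we have $1-u(x,[x])\ge1/2$, so \eqref{weights} gives $\mu(B)\ge1-2\eta>1-\epsilon$.

\smallskip
\emph{Step 3: $c$ is $G$-invariant.}
For $s\in S$, let $D_s$ be the set of $x$ for which $c(x)$ and $c(sx)$ are defined and equal. It is $K$-invariant, since $c$ is $K$-invariant and $s$ commutes with $K$. It contains $A_s\cap B\cap s^{-1}B$, whose measure is greater than $1-\delta-4\eta\ge0$. As $K$ is ergodic, $D_s$ is conull.

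Off a $G$-invariant null set, which we remove from $B$, the function $c$ is thus invariant under $S$ and $K$, hence under $G$. If now $x$ and $gx$ belong to $B$, then $[x]=c(x)=c(gx)=[gx]$. This says that $\cE\res B=\cR_G\res B$.
\end{proof}

We recover Th\'eor\`eme~\ref{thmfr} at once.

\begin{corollary}\label{cor}
If, in Theorem~\ref{thmmain}, the groups $H$ and $K$ are finitely generated, then $\cR_G$ is non-approximable.
\end{corollary}

\begin{proof}
Take $S$ and $T$ finite and $\epsilon=1/2$. If $\cR_n\nearrow\cR_G$, then $\mu\{x:gx\,\cR_n\,x\}\to1$ for each $g\in G$. So $\cE=\cR_n$ satisfies (i) and (ii) for large $n$.
\end{proof}

\begin{remark}[Weak normality]
Step~3 can be repeated. Suppose that the action extends to a group $\Gamma=\langle G,\gamma\rangle$, that $L=G\cap\gamma^{-1}G\gamma$ is ergodic, and that $\cE\subseteq\cR_\Gamma$ satisfies (i), (ii) and $\mu(A_\gamma)>1-\delta$. Build $Y$ from the $\Gamma$-orbits. Once $c$ is $G$-invariant, the set $D_\gamma$ is $L$-invariant and non-null, hence conull. So $\cE\res B=\cR_\Gamma\res B$ for the same set $B$. Further generators can be adjoined one at a time, as is done in \cite{GT} for Baumslag--Solitar groups.
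\end{remark}

\section{From non-approximability to percolation}\label{secperc}

The deduction of Theorem~\ref{thmperc} is only outlined in \cite{GT}. We give it in full, without using the indistinguishability theorem of \cite{LS}.

Let $\cG=(G,\mathtt E)$ be a Cayley graph of an infinite finitely generated group, with graph distance $d$. Let $X=[0,1]^{\mathtt E}$ carry the product of Lebesgue measures. The \emph{$p$-clusters} of $x\in X$ are the components of the subgraph formed by the edges with label $x_e<p$. The action of $G$ on $X$ by left translation is essentially free and mixing, so every infinite subgroup is ergodic. Every non-amenable subgroup is strongly ergodic. Indeed, edge stabilizers are finite, and the shift of a group on $[0,1]^I$ is strongly ergodic as soon as the countable set $I$ carries no invariant mean \cite[Theorem~1.2]{KT}.

We use the mass transport principle. If $f(v,w,x)\ge0$ is measurable and invariant under the diagonal action of $G$, then $\sum_w\int f(1,w,x)\,d\mu=\sum_w\int f(w,1,x)\,d\mu$, as one sees by translating each term by $w^{-1}$. The next lemma adapts the argument of H\"aggstr\"om and Peres \cite{HP}.

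\begin{lemma}\label{lemunique}
Let $p<p'\le1$. Suppose that a $p$-cluster $C(x)$ can be chosen measurably so that $C(gx)=gC(x)$ almost surely for all $g\in G$. Then there is almost surely exactly one infinite $p'$-cluster.
\end{lemma}

\begin{proof}
Almost surely $C$ is infinite, and for each infinite $p'$-cluster $D$ the distance $d(D,C)$ is attained at infinitely many vertices of $D$. Otherwise, let every vertex of $G$ (respectively, of $D$) spread a unit mass evenly over the finite set in question. The expected mass sent would be at most $1$ and the expected mass received would be infinite.

It remains to exclude $d(D,C)\ge1$, for then every infinite $p'$-cluster contains $C$. Fix $a,b\in G$ and an integer $r\ge1$. Let $C_a$ be the $p$-cluster of $a$ and $D_b$ the $p'$-cluster of $b$. Let $\Omega$ be the event that $d(D_b,C_a)=r$ and that this distance is attained at infinitely many vertices of $D_b$. By countability, it suffices to show that $\Omega$ is null.

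Reveal $C_a$, and then the labels of the edges with both ends in $W=\{v:d(v,C_a)\ge r\}$. This determines the $p'$-cluster $D'$ of $b$ in the subgraph induced on $W$ (empty if $b\notin W$), and the set $F$ of edges from $D'$ to $G\setminus W$. Conditionally, the labels on $F$ are independent: uniform on $[p,1]$ for edges touching $C_a$, and uniform on $[0,1]$ for the others. So if $F$ is infinite, almost surely one of them is less than $p'$. But on $\Omega$ we have $D_b=D'$, the set $F$ is infinite, and all its labels are at least $p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmperc}]
Since $G$ is a quotient of $H\times K$, one of the two subgroups, say $H$, is non-amenable. Corollary~\ref{cor} then applies to $G\curvearrowright X$.

Put $q=p_u(\cG)$. Uniqueness at $q$ has probability $0$ or $1$ by ergodicity. Suppose that it has probability $1$, so that $q>0$. Restrict to an invariant conull Borel set on which the action is free and there is a unique infinite $q$-cluster $I(x)$. Enumerate $G=\{g_0,g_1,\dots\}$ and let $\pi_x(v)$ be the first of $vg_0,vg_1,\dots$ to lie in $I(x)$. Then $\pi_{gx}(gv)=g\pi_x(v)$. For $p<q$ we may therefore define a Borel subequivalence relation of $\cR_G$ by
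\[
v^{-1}x\ \cE_p\ w^{-1}x
\iff
\pi_x(v)\text{ and }\pi_x(w)\text{ lie in the same $p$-cluster of }x.
\]
Any two vertices of $I(x)$ are joined by a finite path with all labels less than $q$. Hence $\cE_p\nearrow\cR_G$ as $p\nearrow q$.

By Corollary~\ref{cor}, there are $p<q$ and a non-null Borel set $B$ with $\cE_p\res B=\cR_G\res B$. Almost every orbit meets $B$, and the vertices $\pi_x(v)$ with $v^{-1}x\in B$ all lie in a single $p$-cluster $C(x)$. This choice is equivariant. Lemma~\ref{lemunique} now gives uniqueness at every $p'\in(p,q)$, which contradicts the definition of $p_u$.
\end{proof}

\end{document}
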